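\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\sech}{\mathop{\rm sech}\nolimits}
\newcommand{\sign}{\mathop{\rm sign}\nolimits}
\newcommand{\vol}{{\rm vol}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}
\begin{document}
\begin{center}
{\bf Higher Chern-Simons Gravity, its Reduction to Two Dimensions,\\
and Kinks without Conformal Flatness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Every gravitational Chern-Simons term in $4k-1$ dimensions is
reduced, consistently and in closed form, to a 2d dilaton gravity. For each
$k\geq 2$ and generic couplings the theory has symmetry breaking vacua joined
by kinks. These kinks are nowhere conformally flat, and off the wall their
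Kaluza-Klein flux has maximal rank. For the $k$-th Pontryagin class a kink is
given explicitly.
\end{abstract}

\section{Chern-Simons Gravity in $4k-1$ Dimensions}

Gravitational Chern-Simons (CS) terms built from the Levi-Civita connection
exist in every dimension $4k-1$ \cite{cs}. The 3d term is well understood
\cite{djt}. Much less is known about the solutions of the others.

Let $R$ be the curvature 2-form of a metric $G$, and let $P$ be a polynomial
of form degree $4k$ in the traces $t_j=\frac12(-1)^j\tr R^{2j}$. The
associated CS term has the variation
\be\label{var}
\delta\,{\rm CS}_P=\int\Theta
=\int\sqrt{|G|}\,C^{\mu\nu}\delta G_{\mu\nu}\;,\qquad
\Theta=\sum_j\frac{\partial P}{\partial t_j}\,\Theta_j\;,
\ee
where $\Theta_j=(-1)^j j\tr(\delta\Gamma\,R^{2j-1})$, so that
$\delta t_j=d\Theta_j$. The Euler-Lagrange (EL) equations are $C^{\mu\nu}=0$.
They are conformally invariant, and the generalized Cotton tensor $C^{\mu\nu}$
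is traceless \cite{cs,sol}.

For $k=1$, Kaluza-Klein (KK) reduction gives the 2d Lagrangian $fr+f^3$, with
$r$ the scalar curvature and $f$ the dual field strength. This model has two
symmetry breaking vacua and a $\tanh$ kink between them \cite{gijp,iorio}. All
its classical solutions were described in \cite{gk}. The kink was later
carried to higher dimensions by reducing the condition that the Weyl tensor
vanish \cite{gj,mp}. The kinks of \cite{mp} are thus conformally flat by
construction, and their KK flux has rank two.

For $k\geq2$, conformal flatness is much stronger than $C^{\mu\nu}=0$. When
$P=t_k$, for example, any metric conformal to a product of two factors of
dimension at least two is a solution \cite{bonora1}. In 7d, with an Einstein
term added, there are homogeneous solutions \cite{lp}, and rotating black
holes have been studied perturbatively in the CS coupling \cite{bonora2}.

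Here we extend the reduced action, the vacua and the kink of \cite{gijp,iorio}
to the higher CS equations themselves. The results are statements (I), (II)
and (III) below. To our knowledge, they give the first kinks of these theories
that have flux of maximal rank and are not conformally flat.

\section{Kaluza-Klein Reduction to Two Dimensions}

Put $m=2k-2$. Let $(B,g_B)$ be the complex space form of complex dimension $m$
and holomorphic sectional curvature $4\kappa\neq0$, that is $\mathbb{C}P^m$ or
$\mathbb{C}H^m$. Let $\varpi=d{\cal A}$ be twice its K\"ahler form. Our
{\it Ansatz} is
\be\label{ansatz}
G=\theta^2+g+s^{-1}g_B\;,\qquad \theta=dy+a+{\cal A}\;,
\ee
where $g$, $a$ and $s\neq0$ are a metric, a gauge field and a scalar on a
surface $\Sigma$. We allow any signature of $g$ and either sign of $s$; note
that $G$ and $-G$ obey the same equations. Let $K=r/2$ be the Gauss curvature
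of $g$, let $\epsilon=\sign\det g$, and define
\be
da=2b\,\vol_g\;,\quad \sigma=\tfrac12\ln|s|\;,\quad v=s-\kappa\;,\quad
X=(\nabla\sigma)^2\;,\quad z=\epsilon b^2+X\;.
\ee
Thus $b=f/2$. The KK flux $F=d\theta=da+\varpi$ has the maximal rank $4k-2$
wherever $b\neq0$. The couplings will enter only through
\be\label{calP}
\cP(z,s)=P\big|_{t_j=z^j+(2k-1)v^{2j}}\;,\qquad
W=(z-s^2)\cP_z+s\cP_s-\cP\;,
\ee
where subscripts denote partial derivatives.

Transgression formulas for CS terms on a circle are known in general
\cite{jly}. Pontryagin integrals for balls foliated by Berger spheres were
computed in \cite{wein}; there $\Sigma$ is replaced by an interval and there
is no gauge field. We need the Pontryagin forms of (\ref{ansatz}) explicitly.
It is enough to compute with $g$ and $s$ positive. Indeed, the final
identities, written as identities between densities, are rational in the
fields and their derivatives, so they hold in every signature.

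{\it Curvature.} We use the conformal frame $sG=sg+s\theta^2+g_B$, and for the
moment we let $B$ have any complex dimension $m'$. Put $\lambda=\sqrt s$. Take
an orthonormal coframe $E^i$ ($i=1,2$) for $sg$, together with
$E^3=\lambda\theta$ and a column $e$ of orthonormal 1-forms on $B$. With $J$
the complex structure and $\psi=Je$, we have $\varpi=e^T\psi$ and
$s\,da=2bE^1E^2$. The torsion-free connection has the nonzero blocks
\be
\begin{aligned}
\Omega^{12}&=\omega^{12}-b\,\theta\;,&\qquad
\Omega^{3i}&=\lambda_i\,\theta+(b/\lambda)\,\varepsilon_{ij}E^j\;,\\
\Omega^{3B}&=\lambda\psi^T\;,&
\Omega^{BB}&=\omega_B-s\,\theta J\;,
\end{aligned}
\ee
where $d\lambda=\lambda_iE^i$. The curvature of $B$ is
$\kappa(ee^T+\psi\psi^T+\varpi J)$. Write $\equiv$ for equality up to terms
containing $\theta$, and set
\be
\chi=d(s\theta)-\kappa\varpi\equiv v\varpi+s\,da\;,\qquad
\zeta=(-bE^2,\;bE^1,\;d\lambda)^T\;.
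\ee
Then $R=d\Omega+\Omega^2$ is
\be\label{curv}
R\equiv\begin{pmatrix}N&\zeta\psi^T\\ \psi\zeta^T&Q\end{pmatrix},\qquad
Q=\kappa\,ee^T-v\,\psi\psi^T-\chi J\;.
\ee
The antisymmetric $3\times3$ block has the entries
\be
N^{12}=-bF+(K_{sg}-b^2/s)E^1E^2\;,\qquad
N^{3i}=\lambda_iF+(b/\lambda)_i\,E^1E^2\;,
\ee
with $K_{sg}=(K-\nabla^2\sigma)/s$ the Gauss curvature of $sg$.

One consequence is immediate. For $m'\geq2$, the component of (\ref{curv})
along two orthogonal complex lines of $B$ equals $-2v$. Its four indices are
distinct, so it is also a component of the Weyl tensor. Hence {\it for
$k\geq2$ the Weyl tensor of (\ref{ansatz}) is nonzero wherever
$s\neq\kappa$.}

{\it Pontryagin forms.} The entries of $R$ commute, so
\be\label{schur}
\det(1+R)\equiv\det(1+N)\,\det(1+Q-\gamma\,\psi\psi^T)\;,\qquad
\gamma=\zeta^T(1+N)^{-1}\zeta\;.
\ee
Two factors of $\zeta$ saturate $\Sigma$. In $\gamma$ we may therefore replace
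$N$ by $\varpi n$, where $n^{12}=-b$ and $n^{3i}=\lambda_i$. Since
$b^2+\lambda_i\lambda_i=z$, we have $n^3=-zn$, and the antisymmetric part of
$(1+\varpi n)^{-1}$ is $-\varpi n/(1+z\varpi^2)$. Also
$\zeta^Tn\zeta=-2bzE^1E^2$. This gives
\be\label{gamma}
\gamma=\frac{sz\,\varpi\,da}{1+z\varpi^2}\;,\qquad
s\,da-\gamma\varpi=\frac{s\,da}{1+z\varpi^2}\;.
\ee

For the last factor in (\ref{schur}), let $\Psi=(e,\psi)$ and
$S={\rm diag}(\kappa,-v-\gamma)$, so that the matrix is
$1-\chi J+\Psi S\Psi^T$. For matrices $U_1,U_2$ of odd forms one has
$\tr(U_1U_2)^j=-\tr(U_2U_1)^j$, hence $\det(1+U_1U_2)=1/\det(1+U_2U_1)$. We
apply this with
\be
\det(1-\chi J)=(1+\chi^2)^{m'}\;,\qquad
\Psi^T(1-\chi J)^{-1}\Psi=\frac{\varpi}{1+\chi^2}
\begin{pmatrix}\chi&1\\-1&\chi\end{pmatrix},
\ee
and then use (\ref{gamma}):
\be
\begin{aligned}
\det(1+Q-\gamma\,\psi\psi^T)
&=\frac{(1+\chi^2)^{m'+1}}
{1+(\chi+\kappa\varpi)(\chi-v\varpi-\gamma\varpi)}\\
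&\equiv(1+\chi^2)^{m'+1}
\Big(1-\frac{s^2\varpi\,da}{1+z\varpi^2}\Big)\;.
\end{aligned}
\ee
Now $\det(1+N)=1+(N^{12})^2+N^{3i}N^{3i}$ differs from $1+z\varpi^2$ by a
multiple of $E^1E^2$. The denominator therefore cancels, and the total
Pontryagin form factorizes:
\be\label{factor}
\det(1+R)\equiv(1+q)(1+\chi^2)^{m'+1}\;,\qquad q=z\varpi^2+q_2\,\varpi\;,
\ee
\be\label{q2}
\begin{aligned}
q_2&=(2z-s^2)\,da+2\big[-bK_{sg}+b^3/s+\lambda_i(b/\lambda)_i\big]E^1E^2\\
&=2\big[-bK+\nabla\!\cdot\!(b\nabla\sigma)+2\epsilon b^3+b(z-s^2)\big]\vol_g\;.
\end{aligned}
\ee
In the last line $\epsilon$ has been restored: under a change of signature
$b\,\vol_g$ is kept and $b^2\to\epsilon b^2$. The logarithm of (\ref{factor})
gives $t_j\equiv q^j+(m'+1)\chi^{2j}$.

{\it The action.} The $4k$-form $P$ vanishes on our $(4k-1)$-manifold $\cM$.
To make use of (\ref{factor}) we embed $\cM$ in the manifold $\cM'$ that has
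$m'=m+2$ and the same 2d fields. The embedding is totally geodesic. Its normal
bundle has real rank four and curvature $-\chi J$, and the normal connection
varies by $-\delta(s\theta)J$. We subtract this bundle by defining on $\cM'$
\be
\tilde t_j=t_j-2\chi^{2j}\equiv q^j+(2k-1)\chi^{2j}\;,\qquad
\tilde\Theta_j=\Theta_j-4j\,\delta(s\theta)\,\chi^{2j-1}\;.
\ee
Build $\tilde P$ and $\tilde\Theta$ from these as in (\ref{var}). Then
$d\tilde P=0$, $\delta\tilde P=d\tilde\Theta$, and $\tilde\Theta$ restricts on
$\cM$ to the form $\Theta$ of $\cM$.

Both forms are invariant under translations of $y$ and under the lifted
holomorphic isometries of the space form. The only invariant forms on the
latter are the powers of $\varpi$. Hence
\be
\begin{aligned}
\tilde P&=\Xi_0\,\varpi^{m+2}+(\Xi_2+\Xi_1\theta)\,\varpi^{m+1}\;,\\
\tilde\Theta&=\theta\,(\eta_0\,\varpi^{m+1}+\eta_2\,\varpi^m)
+\eta_1\,\varpi^{m+1}\;,
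\end{aligned}
\ee
where $\Xi_p$ and $\eta_p$ are $p$-forms on $\Sigma$. From the expression for
$\tilde t_j$ we read off $\Xi_0=\cP$ and $\Xi_2=\cP_z\,q_2+s\cP_s\,da$. On
$\cM'$ we have $\varpi^{m+2}\neq0$, so $d\tilde P=0$ gives $\Xi_1=d\cP$. The
terms without $\theta$ in $\delta\tilde P=d\tilde\Theta$ give
\be
\eta_0=\delta\cP\;,\qquad
\eta_2+\eta_0\,da+d\eta_1=\delta\Xi_2+d\cP\wedge\delta a\;.
\ee
On $\cM$ we have $\varpi^{m+1}=0$, and we are left with
\be\label{theta}
\Theta=\theta\,\varpi^m\,\eta_2\;,\qquad
\eta_2=\delta(\Xi_2-\cP\,da)+d(\cP\,\delta a-\eta_1)\;.
\ee
The reduced Lagrangian 2-form is therefore $\Xi_2-\cP\,da$.

No equation is lost in this reduction, as expected from symmetric criticality
\cite{palais}. To see this, note that $\Theta$ differs from
$C^{\mu\nu}\delta G_{\mu\nu}\vol_G$ by the derivative of an invariant form
linear in the variation. That difference is $\theta\varpi^m$ times a total
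derivative on $\Sigma$. By invariance, $C^{\mu\nu}$ consists of a $3\times3$
block along $E^1,E^2,E^3$ and a multiple of $g_B^{-1}$. Variations of
$(g,a,s)$ span the first block, and tracelessness then removes the second.
Inserting (\ref{q2}), we have proved the following.

{\bf (I)} {\it For every $k$ and every $P$, the metric (\ref{ansatz}) obeys
$C^{\mu\nu}=0$ if and only if $(g,a,s)$ obeys the EL equations of
$\int L\,\vol_g$, where}
\be\label{L}
L=\cP_z\big[-bK+\nabla\!\cdot\!(b\nabla\sigma)+2\epsilon b^3\big]+b\,W\;.
\ee

For $k=1$ we have $\cP=z+v^2$ and $W=-\kappa^2$. With $\epsilon=-1$, and up to
total derivatives, $L=-\frac14(fr+f^3)$. This is the Lagrangian of
\cite{gijp,iorio}.

As in the 3d case \cite{gijp,gk}, the gauge field equation integrates once. It
says that the EL derivative of (\ref{L}) with respect to $b$ is a constant
$c$. A variation of $g$ at fixed $a$ keeps $b\,\vol_g$ fixed. The full system
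is therefore equivalent to the EL equations of $L-cb$, with $b$ an independent
scalar. We use this form from now on. The equations have the symmetry
$b\to-b$.

\section{The Exact Kink}

Let $k\geq2$ and let $P=p_k$ be the $k$-th Pontryagin form, the part of degree
$4k$ of $\det(1+R)$. Dropping the factor
$\binom{2k-1}{k}=\binom{2k-1}{k-1}$, we find
\be
\cP=v^m(z+v^2)\;,\qquad W=v^m\big(msz/v+msv-\kappa^2\big)\;.
\ee
In terms of $\Phi=v^mb$, and after an integration by parts,
\be
L-cb=-\Phi K-\frac{ms}{v}\,\Phi X+\epsilon\,Y(s)\,\Phi^3+U(s)\,\Phi\;,
\ee
\be
Y=\frac{(m+2)s-2\kappa}{v^{2m+1}}\;,\qquad U=msv-\kappa^2-c\,v^{-m}\;.
\ee
For constant $s$, the equation for $s$ is $\epsilon Y_s\Phi^3+U_s\Phi=0$, with
\be
Y_s=m\,\frac{3\kappa-4ks}{v^{2m+2}}\;,\qquad U_s=m\,(s+v+c\,v^{-m-1})\;.
\ee
It holds for every $\Phi$ if we choose
\be\label{star}
s=\frac{3\kappa}{4k}\;,\qquad c=-(s+v)\,v^{m+1}\;.
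\ee
At these values
\be
v^{2m}Y=\frac{2k}{4k-3}\;,\qquad U=-2\mu^2\;,\qquad
\mu^2=\frac{3(4k-1)}{16k}\,\kappa^2\;.
\ee
With $\tilde f=2b\sqrt{k/(4k-3)}$, the equations for $\Phi$ and $g$ become
\be\label{gijp}
r-3\epsilon\tilde f^2=-4\mu^2\;,\qquad
\nabla_\alpha\nabla_\beta\tilde f
=\tfrac12\big(4\mu^2\tilde f-\epsilon\tilde f^3\big)g_{\alpha\beta}\;.
\ee
These are the equations of the reduced 3d theory, with its integration
constant fixed. Symmetry breaking vacua, $\tilde f=\pm2\mu$, occur for
$\epsilon=1$. The kink between them is $\tilde f=2\mu\tanh\mu x$ with
$g=-(dx^2+\sech^4\!\mu x\;dt^2)$, as substitution shows. Taking $\kappa=-1$
makes the total metric Lorentzian.

{\bf (II)} {\it For $P=p_k$ and every $k\geq2$, each solution of (\ref{gijp})
lifts through (\ref{ansatz}) and (\ref{star}) to a solution of $C^{\mu\nu}=0$
that is nowhere conformally flat. In particular, with $B=\mathbb{C}H^{2k-2}$
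and $\kappa=-1$, the Lorentzian metric
\be\label{exact}
\begin{aligned}
-G={}&-\Big(dy+{\cal A}-\sqrt{\tfrac{4k-3}{k}}\,\sech^2\!\mu x\;dt\Big)^2\\
&+dx^2+\sech^4\!\mu x\;dt^2+\frac{4k}{3}\,g_B
\end{aligned}
\ee
is an exact kink joining the two vacua $\tilde f=\pm2\mu$.}

The KK direction of (\ref{exact}) is timelike. Kinks with a spacelike KK
circle are among those constructed next.

\section{The Kink for Generic Couplings}

For general $P$ we cannot keep $s$ constant. We look instead for a point where
the symmetry $b\to-b$ is about to break while $s$ stays massive. Near such a
point, as in Landau theory, the cubic model should govern the solutions. We
now prove that it does.

Let $k\geq2$, expand $\cP=\sum_j\alpha_jz^jv^{2k-2j}$, and define
\be
\xi=\frac1m\Big[(m+1)(m+2)\frac{\alpha_0}{\alpha_1}-2\Big]\;,\qquad
\nu=2\xi\,\frac{\alpha_2}{\alpha_1}\;,\qquad A=2+\xi(m-\nu)\;.
\ee
We call $P$ {\it generic} if
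\be\label{generic}
\alpha_1\neq0\;,\qquad \xi\,(1-\xi)\,(m+\nu)\,A\neq0\;.
\ee
The examples at the end of this section show that this excludes only a proper
algebraic subset of the couplings. For either sign of $\kappa$, put
\be
s_0=\frac{\kappa\,\xi}{\xi-1}\;,\qquad
\epsilon_1=\sign\big[(1-\xi)(m+\nu)\big]\;,\qquad \epsilon_2=-\sign A\;.
\ee

{\bf (III)} {\it Let $P$ be generic. For every sufficiently small $\delta>0$
there is a real analytic solution of $C^{\mu\nu}=0$ of the form
(\ref{ansatz}), with $\Sigma=\mathbb{R}^2$ and
$g=\epsilon_1dx^2+\epsilon_2\rho(x)^2dt^2$. The function $b(x)$ is odd,
$s(x)$ and $\rho(x)>0$ are even, and uniformly in $x$
\be\label{profile}
\begin{gathered}
b=\delta\sqrt{2/|A|}\,\big(1+O(\delta^2)\big)\tanh\delta x\;,\qquad
s=s_0+O(\delta^2)\;,\\
K=\epsilon_1\delta^2\big(-4+6\sech^2\delta x+O(\delta^2)\big)\;.
\end{gathered}
\ee
As $x\to\pm\infty$, $(b,s,K)$ tends to the constant values
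$(\pm b_\infty,s_\infty,K_\infty)$ of two exact symmetry breaking solutions.
The metric is nowhere conformally flat, and its flux has rank $4k-2$ for
$x\neq0$.}

The proof has four steps.

{\it Step 1: the static equations.} From (\ref{calP}), at $z=0$,
\be
W_s=ms\,\cP_z\,(\xi-s/v)\;,\qquad W_z=s\cP_{zs}-s^2\cP_{zz}\;.
\ee
At $s=s_0$ we have $s/v=\xi$, so $W_s=0$ and $W_{ss}=m\xi(\xi-1)\cP_z$.
Normalize $P$ so that $\cP_z(0,s_0)=1$, and let $c_0=W(0,s_0)$ and
$\sigma_0=\frac12\ln|s_0|$. Near this point we can solve $\Phi=b\cP_z$ for
$b$, and use $\Phi$ as the independent field. Up to a divergence,
\be\label{LV}
L-cb=\Phi\big(-K-\nabla\ell\cdot\nabla\sigma+V\big)\;,\qquad
\ell=\ln\cP_z\;,\quad V=2\epsilon b^2+\frac{W-c}{\cP_z}\;.
\ee
Both $\ell$ and $V$ are analytic functions of $(\Phi^2,X,\sigma,c)$. At
$(0,0,\sigma_0,c_0)$,
\be\label{taylor}
\begin{gathered}
V=V_\sigma=0\;,\qquad V_c=-1\;,\qquad V_{\Phi^2}=\epsilon A\;,\qquad
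V_X=\xi(m-\nu)\;,\\
\ell_\sigma=2m\xi\;,\qquad V_{\sigma\sigma}=4ms_0^2\,\xi(\xi-1)\;.
\end{gathered}
\ee

Let a dot denote $d/dx$. For static fields $X=\epsilon_1\dot\sigma^2$,
$K=-\epsilon_1\ddot\rho/\rho$ and $\epsilon=\epsilon_1\epsilon_2$. Up to a
sign and a total derivative, the Lagrangian density is
$\dot\Phi\dot\rho+\rho\Phi(\dot\ell\dot\sigma-\epsilon_1V)$. Write
$\cD=d/dx+\dot\rho/\rho+\dot\Phi/\Phi$ and
\be\label{Pi}
\Pi=(2V_X-\ell_\sigma)\,\dot\sigma-\ell_\Phi\dot\Phi
+2X\ell_X\big(\dot\rho/\rho+\dot\Phi/\Phi\big)\;.
\ee
Varying $\rho$, $\Phi$ and $\sigma$ gives
\be\label{static}
\begin{aligned}
\ddot\Phi&=\Phi\,(\dot\ell\dot\sigma-\epsilon_1V)\;,\\
\ddot\rho/\rho&=\dot\ell\dot\sigma-\epsilon_1(\Phi V)_\Phi
-\Phi\,\ell_\Phi\,\cD\dot\sigma\;,\\
\cD\Pi&=\ell_\sigma\,\cD\dot\sigma+\epsilon_1V_\sigma\;.
\end{aligned}
\ee
The $g_{xt}$ equation holds by the symmetry $t\to-t$ of (\ref{LV}). The
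$g_{xx}$ equation is the constraint
\be\label{constraint}
{\cal E}:=\dot\Phi\dot\rho+\rho\Phi\,(\epsilon_1V-\Pi\dot\sigma)=0\;.
\ee
Differentiating ${\cal E}$ and using (\ref{static}) gives $\dot{\cal E}=0$.

{\it Step 2: rescaling.} Let a prime denote $d/d\tau$, with $\tau=\delta x$,
and put
\be
\begin{gathered}
\Phi=\delta\sqrt{2/|A|}\;\phi\;,\qquad H=\rho'/\rho\;,\qquad
c=c_0-2\epsilon_1\delta^2\;,\\
\sigma=\sigma_0+u\;,\qquad u=\delta^2w\;.
\end{gathered}
\ee
Each argument of $\ell$ and $V$ now differs from its base value by $\delta^2$
times a multiple of $\phi^2$, $u'^2$, $w$ or $1$. By (\ref{taylor}), the
system (\ref{static}) takes the form
\be\label{scaled}
\begin{aligned}
\phi''-2\phi(\phi^2-1)&=\phi\,{\cal R}_1\;,\\
H'+H^2-6\phi^2+2&={\cal R}_2\;,\\
-u''-(H+\phi'/\phi)\,u'+M^2(w-w_0-w_1\phi^2)&={\cal R}_3\;.
\end{aligned}
\ee
Here $w_0$ and $w_1$ are constants independent of $\delta$, and
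\be
M^2=\frac{\epsilon_1V_{\sigma\sigma}}{2(V_X-\ell_\sigma)}
=2ms_0^2\,\epsilon_1\,\frac{1-\xi}{m+\nu}>0\;.
\ee
Each ${\cal R}_i$ is a constant times $u'^2$, plus $\delta^2$ times an
analytic function of
\be\label{args}
\delta^2,\ \phi,\ \phi',\ \phi'',\ H,\ H',\ w,\ u',\ u'',\ u'/\phi\;.
\ee
These functions are defined on any bounded set once $\delta$ is small. The
only term that might be more singular at $\phi=0$ comes from the last term of
(\ref{Pi}). It is proportional to
\be
\delta^2\Big[\frac{(\rho\phi)''}{\rho\phi}\,\ell_Xu'^2
+\frac{(\rho\phi)'}{\rho\phi}\,(\ell_Xu'^2)'\Big]\;,
\ee
where $1/\phi$ occurs to the first power and always multiplies $u'$. So this
term is also of the stated form.

{\it Step 3: a solution on the half-line.} With $T=\tanh\tau$, write
\be
\phi=T+\hat\phi\;,\qquad H=-2T+\hat H\;,\qquad w=w_0+w_1T^2+\hat w\;.
\ee
Let ${\cal C}^j$ be the space of functions on $[0,\infty)$ whose derivatives
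of order $0,\dots,j$ are continuous and converge at infinity, with the usual
supremum norm $\|\cdot\|_j$. We seek
$\hat y=(\hat\phi,\hat H,\hat w)\in{\cal C}^2\times{\cal C}^1\times{\cal C}^2$
with $\hat\phi(0)=\hat w'(0)=0$, and use the norm
\be
\|\hat y\|=\|\hat\phi\|_2+\|\hat H\|_1+\|\hat w\|_0+\delta^2\|\hat w\|_2\;.
\ee
No condition is imposed on $\hat H(0)$. The system (\ref{scaled}) reads
$\Lambda\hat y={\cal N}(\hat y)$, where
\be
\Lambda\hat y=\begin{pmatrix}
\hat\phi''-(6T^2-2)\hat\phi\\
\hat H'-4T\hat H-12T\hat\phi\\
(M^2-\delta^2\Delta)\hat w-2M^2w_1T\hat\phi
\end{pmatrix},\qquad
\Delta=\partial_\tau^2+\Big(\frac1T-3T\Big)\partial_\tau\;.
\ee
We claim that $\Lambda$ is an isomorphism onto $({\cal C}^0)^3$, with inverse
bounded uniformly in $\delta\leq1$. It is triangular, so it suffices to invert
the three diagonal operators on a source $h\in{\cal C}^0$.

The first has the homogeneous solutions $\sech^2\tau$, which decays and is
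nonzero at $0$, and $\sech^2\tau\int_0^\tau\cosh^4$, which vanishes at $0$ and
grows like $e^{2\tau}$. Its Dirichlet Green function is therefore
$O(e^{-2|\tau-\tilde\tau|})$. For the second, the unique bounded solution is
$-\cosh^4\tau\int_\tau^\infty h\sech^4$.

For the third, note that $\Delta=\varrho^{-1}\partial_\tau\varrho\,
\partial_\tau$ with $\varrho=T\sech^2\tau$. This is the radial Laplacian of
the smooth surface $d\tau^2+\varrho^2d\vartheta^2$. Solve
$(M^2-\delta^2\Delta)\hat w=h$ with zero boundary data on growing discs. The
maximum principle and interior estimates give a limiting solution with
$M^2\|\hat w\|_0\leq\|h\|_0$ and bounded derivatives.

In all three cases the solution and its derivatives converge at infinity.
Indeed, any limit of translates is a bounded solution on $\mathbb{R}$ of an
equation with constant coefficients, constant source and nonzero real
characteristic roots, so it is the unique constant solution. The maximum
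principle also gives uniqueness of $\hat w$ in ${\cal C}^2$. Finally,
$\delta^2\|\Delta\hat w\|_0\leq2\|h\|_0$. Integrate
$(\varrho\hat w')'=\varrho\Delta\hat w$ from $0$ when $\tau\leq1$, and from
$\infty$ when $\tau\geq1$. This bounds $\delta^2\hat w'/T$, and then
$\delta^2\hat w''$, by a constant times $\|h\|_0$. The claim is proved.

Below, $C$ denotes constants independent of $\delta$. The boundary conditions
give
\be
\|\hat\phi/T\|_0\leq C\|\hat y\|\;,\qquad
\|u'/T\|_0+\|u''\|_0\leq C(\delta^2+\|\hat y\|)\;.
\ee
So on a small ball $\phi/T$ is close to $1$, and all the arguments
(\ref{args}) are bounded and Lipschitz in $\hat y$, uniformly in $\delta$. The
map ${\cal N}$ consists of the right-hand sides of (\ref{scaled}), the source
$\delta^2w_1\Delta T^2$, terms at least quadratic in $(\hat\phi,\hat H)$, and
the product
\be
\big(T\hat H+\phi'\,T/\phi-T'\big)\,(u'/T)\;,
\ee
whose first factor is $O(\|\hat y\|)$. Hence $\|{\cal N}(0)\|_0\leq
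C\delta^2$, and on the ball of small radius $R_0$ the Lipschitz constant of
${\cal N}$ is at most $C(\delta^2+R_0)$. Take $R_0$ to be a large fixed
multiple of $\delta^2$. For small $\delta$, $\Lambda^{-1}{\cal N}$ is then a
contraction of this ball. Its fixed point solves (\ref{scaled}) and has
$\|\hat y\|=O(\delta^2)$.

{\it Step 4: the constraint and the centre.} The highest derivatives $\phi''$,
$H'$, $u''$ enter the ${\cal R}_i$ with a factor $\delta^2$. So (\ref{scaled})
can be solved for them, and the solution is analytic for $\tau>0$. Put
$\rho=\exp\int_0^\tau H$, which tends to zero at infinity. The constant
${\cal E}$ is $\rho$ times a bounded function, so ${\cal E}=0$ and
(\ref{constraint}) holds. At $\tau=0$ the constraint reads
$\dot\Phi\dot\rho=0$. Since $\phi'(0)\neq0$, it forces $H(0)=0$.

To continue through $\tau=0$, fix $\delta$ and let $Z=(Z_1,Z_2)$, with
$Z_1=(\phi',H,w)$ and $Z_2=(\phi/\tau,\,u'/\tau)$. This vector is continuous
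at $0$. It obeys
\be
Z_1'={\cal F}_1(\tau,Z)\;,\qquad
\tau Z_2'={\cal F}_2(\tau,Z)=(\phi'-\phi/\tau,\;u''-u'/\tau)\;,
\ee
with ${\cal F}_1$, ${\cal F}_2$ analytic and ${\cal F}_2(0,Z(0))=0$. By
(\ref{scaled}), the matrix ${\cal B}=\partial{\cal F}_2/\partial Z_2$ at
$(0,Z(0))$ is triangular, with eigenvalues $-1$ and $-2+O(\delta^2)$.

We use the Briot-Bouquet theorem \cite{iksy}: if ${\cal F}$ is analytic,
${\cal F}(0,Z_0)=0$, and $\partial_Z{\cal F}(0,Z_0)$ has no positive integer
eigenvalue, then $\tau Z'={\cal F}(\tau,Z)$ has exactly one analytic solution
near $0$ with $Z(0)=Z_0$. It applies to
${\cal F}=(\tau{\cal F}_1,{\cal F}_2)$ with $Z_0=Z(0)$, because the remaining
eigenvalues are zero.

Let $(d_1,d_2)$ be the difference between this analytic solution and ours, and
let $\bar d$ be its supremum norm on $[0,\tau]$. The first equation gives
$|d_1|=O(\tau)\,\bar d$. The second gives
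$\tau d_2'={\cal B}d_2+o(1)\,\bar d$ as $\tau\to0$. Since ${\cal B}$ has
negative eigenvalues, variation of constants yields $|d_2|=o(1)\,\bar d$.
Hence $\bar d=0$ for small $\tau$, and our solution is analytic at $0$.

The reflection $(\phi,H,w)(\tau)\to(-\phi,-H,w)(-\tau)$ preserves the
equations. It also preserves $Z(0)$, because $H(0)=0$. By uniqueness it fixes
the solution near $0$, and so it extends the solution analytically to the
whole line. The estimates (\ref{profile}) follow from
$\|\hat y\|=O(\delta^2)$.

At infinity $\phi$, $H$ and $w$ converge and their derivatives tend to zero.
The limits therefore solve (\ref{static}) and (\ref{constraint}) with constant
$b\neq0$, $s$ and $K$. Finally $s_0\neq\kappa$, so for small $\delta$ the Weyl
tensor vanishes nowhere. This completes the proof of (III).

{\it Signatures and examples.} Choose the sign of $\kappa$ so that $s_0<0$ if
$\epsilon_1=\epsilon_2=-1$, and $s_0>0$ otherwise. The couplings then select
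one of four types:
\begin{center}
\begin{tabular}{c|l|l|l|c}
$(\epsilon_1,\epsilon_2)$&total metric&KK direction&$x$ direction&2d vacua\\
\hline
$(+,-)$&Lorentzian&spacelike&spacelike&AdS$_2$\\
$(-,+)$&Lorentzian&spacelike&timelike&dS$_2$\\
$(-,-)$&Lorentzian&timelike&spacelike&$\mathbb{H}^2$\\
$(+,+)$&Riemannian&spacelike&spacelike&$\mathbb{H}^2$
\end{tabular}
\end{center}
The first type is the direct analogue of the kink of \cite{gijp,iorio}: two
AdS regions separated by a wall of positive curvature.

In 7d, take $P=t_1^2+\beta t_2$. Then
$(\alpha_0,\alpha_1,\alpha_2)=(9+3\beta,\,6,\,1+\beta)$, and
\be
\xi=8+3\beta\;,\qquad 9(m+\nu)=\xi^2-5\xi+18>0\;,\qquad
9A=18+18\xi+5\xi^2-\xi^3\;.
\ee
The cubic has a single real root $\xi_*$, with $7<\xi_*<8$. Thus, up to
normalization, {\it all 7d CS theories have Lorentzian kinks, with at most
four exceptions:} $\xi=0,1,\xi_*$ and $P=t_2$. The type is $(+,-)$ for
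$\xi<1$, $(-,-)$ for $1<\xi<\xi_*$, and $(-,+)$ for $\xi>\xi_*$. The
combination $(\tr R^2)^2-4\tr R^4$ that descends from eleven dimensions
\cite{lp} has $\xi=2$, so it is covered.

For $k\geq3$, take $P=t_1t_{k-1}+\beta t_k$. Then $\alpha_1=2k-1$, the ratio
$\alpha_2/\alpha_1$ is $1$ for $k=3$ and $0$ for $k>3$, and $\xi$ takes every
real value as $\beta$ varies. For $0<\xi<1$ this $P$ is generic and of type
$(+,-)$. So in every dimension $4k-1\geq7$ the generic couplings are open and
dense, and a nonempty open set of them has AdS kinks with a spacelike KK
circle.

\section{Overview}

The reduction $(4k-1)d\to2d$ is given by (\ref{L}) for every gravitational CS
term. The reduced 3d equations reappear exactly for $p_k$. For generic
couplings they give the leading order of a family of true solutions, none of
which is conformally flat.

Some questions remain open. Statement (III) covers kinks of small amplitude
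only. For couplings that violate (\ref{generic}), among them the single trace
$\tr R^{2k}$, the reduction (I) holds but we have not shown that kinks exist.
We have not examined stability or causal structure.

\end{document}
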